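# The inverse spectral problem for the half-line harmonic oscillator with $L^2$ and distributional potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chelkak and Korotyaev characterized the Dirichlet eigenvalues and norming constants of $-d^2/dx^2+x^2+q$ on the half-line under the assumption $q',xq\in L^2$. They noted that the characterization for $q\in L^2$ was unknown. We give it. More generally, we prove that the spectral map is a real-analytic isomorphism from the Hermite–Sobolev space of order $s$ onto an explicit set of sequences for every $-1/2<s<3/2$. The known case is $s=1$. For $L^2$ potentials we also characterize the spectral data of the Robin problem and of every partial wave of the three-dimensional oscillator.

## 1. Introduction

### Setting

Potentials and sequences are real unless stated otherwise. Put $\langle j\rangle=1+|j|$ and $E_n=4^{-n}\binom{2n}{n}\asymp\langle n\rangle^{-1/2}$, so that $\sum E_nz^n=(1-z)^{-1/2}$.

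Let $\sigma_0<\sigma_1<\cdots$ be the eigenvalues of
$$-y''+x^2y+qy=\lambda y \tag{1}$$
on $\mathbb R_+$ with $y(0)=0$. The norming constants are $\nu_n=2\log|y_n'(0)|$, where $y_n$ are the normalized eigenfunctions. For $q=0$ we have $\sigma_n^0=4n+3$ and $e^{\nu_n^0}=4\pi^{-1/2}(2n+1)E_n$. Set
$$\mu_n=\sigma_n-\sigma_n^0,\qquad \kappa_n=\nu_n-\nu_n^0,\qquad \Phi(q)=(\mu,\kappa).$$

Extend $q$ evenly to $\mathbb R$, and let $\lambda_0<\lambda_1<\cdots$ be the eigenvalues of the corresponding operator $H_q$ on the line. Then $\sigma_n=\lambda_{2n+1}$, and $\tau_n=\lambda_{2n}$ are the Neumann eigenvalues. Set
$$\Lambda(q)=(\lambda_n-2n-1)_{n\ge0}.$$

Let $\psi_n$ be the normalized Hermite functions and $\phi_n(x)=2^{1/4}\psi_n(\sqrt2x)$. The even Hermite–Sobolev space $\mathbf H^s$ consists of the distributions
$$q=\sum_{k\ge0}c_k\phi_{2k},\qquad \|q\|^2=\sum_k\langle k\rangle^sc_k^2<\infty .$$
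Restriction to $\mathbb R_+$ identifies $\mathbf H^0$ with $L^2(\mathbb R_+)$, and $\mathbf H^1$ with $\{q:q',xq\in L^2(\mathbb R_+)\}$.

We identify a sequence $(a_n)_{n\ge0}$ with its generating function $a(z)$. Let $\ell^2_r$ be the space with squared norm $\sum\langle n\rangle^{2r}a_n^2$. For $0<r<1$ define
$$\mathcal H_r=\{h:\sqrt{1-z}\,h(z)\in\ell^2_r\},\qquad \|h\|_{\mathcal H_r}=\|\sqrt{1-z}\,h\|_{\ell^2_r},$$
$$\mathcal S_r=\{h\in\mathcal H_r:2n+h_n\text{ strictly increases}\},\qquad \mathcal S_r^D=\{\mu\in\mathcal H_r:4n+\mu_n\text{ strictly increases}\}.$$
Finally, put $(\mathsf Cd)_n=(2n+1)^{-1}\sum_{k\le n}d_k$ and
$$\mathcal N_r=\ell^2_r+\mathsf C\ell^2_r,$$
normed as a quotient of $\ell^2_r\times\ell^2_r$. Lemma 11 shows that
$$\mathcal N_r=\ell^2_r\quad(r<\tfrac12),\qquad \mathcal N_r=\mathbb R\cdot\big(\tfrac1{2n+1}\big)_{n\ge0}\oplus\ell^2_r\quad(r>\tfrac12). \tag{2}$$

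### Previous results

Chelkak, Kargaev and Korotyaev [3] proved that $\Lambda:\mathbf H^1\to\mathcal S_{3/4}$ is a real-analytic isomorphism. The main theorem of Chelkak and Korotyaev [5] is the corresponding statement for $\Phi:\mathbf H^1\to\mathcal S^D_{3/4}\times\mathcal N_{3/4}$. In [4] they also treat Robin conditions, again for $q\in\mathbf H^1$, and write that "the complete characterization of the set of spectral data that corresponds to potentials $q\in L^2$ is unknown."

To my knowledge these remain the best characterization theorems. Later work on wider classes concerns uniqueness [7] or the direct problem [1, 11].

### New results

**Theorem 1.** Let $-1/2<s<3/2$ and $r=s/2+1/4$. Then
$$\Phi:\mathbf H^s\to\mathcal S_r^D\times\mathcal N_r$$
is a real-analytic isomorphism. If $s>1/2$, then $\big(\kappa_n+\frac{q(0)}{4(2n+1)}\big)_{n\ge0}\in\ell^2_r$.

In particular, two real sequences $(\sigma_n)$, $(\nu_n)$ are the spectral data of a potential $q\in L^2(\mathbb R_+)$ if and only if $(\sigma_n)$ strictly increases and
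$$\sum_{n\ge0}\langle n\rangle^{1/2}\left(\Big|\sum_{k=0}^n(-1)^k\binom{1/2}{k}\mu_{n-k}\Big|^2+\kappa_n^2\right)<\infty .$$

**Theorem 2.** For the same $s$ and $r$, the map $\Lambda:\mathbf H^s\to\mathcal S_r$ is a real-analytic isomorphism.

For an integer $l\ge-1$ and $q\in L^2(\mathbb R_+)$, consider
$$T_l=-\frac{d^2}{dx^2}+\frac{l(l+1)}{x^2}+x^2+q .$$
For $l\ge0$ the form domain is $\{y\in H^1_0(\mathbb R_+):xy\in L^2\}$. These are the partial waves of the three-dimensional oscillator, of which [5] treats $l=0$. For $l=-1$ we impose $y'(0)=by(0)$ with $b\in\mathbb R$.

Put $\nu_n=2\log\lim_{x\downarrow0}x^{-l-1}|y_n(x)|$. Let $\mu_n,\kappa_n$ again be the deviations of the eigenvalues and norming constants from their values at $q=0$ (and $b=0$).

**Theorem 3.** For each integer $l\ge0$, the map $q\mapsto(\mu,\kappa)$ is a bijection from $L^2(\mathbb R_+)$ onto $\mathcal S^D_{1/4}\times\ell^2_{1/4}$. For $l=-1$, the map $(q,b)\mapsto(\mu,\kappa)$ is a bijection from $L^2(\mathbb R_+)\times\mathbb R$ onto the same set.

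*Remarks.* The threshold $-1/2$ in Theorem 1 cannot be lowered. For $s<-1/2$ the space $\mathbf H^s$ contains the Dirac mass at $0$, which the Dirichlet problem does not see. We claim nothing for $s=-1/2$ or $s\ge3/2$.

The arXiv text of [5] has $q(0)/2$ where Theorem 1 has $q(0)/4$. The difference comes from its formula (2.1), which contains a factor $2$ absent from the identity derived in its proof.

### Method and credit

The main new step is Proposition 7: the nonlinear part of the spectral map almost doubles the index $r$. We prove it without high-energy asymptotics of solutions. All diagonals of the Hermite matrix of $q$ are small in one translation-invariant Banach algebra of sequences. Since the unperturbed spectrum is an arithmetic progression, the eigenvalue equations of a whole dyadic block can be solved at once in that algebra.

The generating functions and the even–odd splitting of sequences come from [3, 4, 5]. Combining a local isomorphism with finitely many Darboux transformations is the method of Pöschel and Trubowitz [12]. Section 7 uses Crum's transformation [6], as is done for Bessel operators on an interval in [2].

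We use two results from [3, 5]:

* **Uniqueness.** The maps $\Lambda$ and $\Phi$ are injective on $\mathbf H^1$ ([3] and [5, §5.1]).
* **Trace formula.** For $q\in\mathbf H^1$ we have $q(0)=2\sum_n(\tau_n-\sigma_n+2)$ [5, Proposition 1.2]. This is needed only for the last sentence of Theorem 1.

## 2. Preliminaries

Write $X_r=\mathbf H^{2r-1/2}$ for $0<r<1$. The embeddings $X_{r'}\subset X_r$ for $r'>r$ are dense and compact. The letters $M,N$ denote elements of $\{1,2,4,\dots\}$, and
$$I_N=\{n\in\mathbb Z:N\le n+1<2N\}.$$

If $p\in\operatorname{span}(\phi_i:i\le4M)$, the ladder relations and the inequality $\|f\|_\infty^2\le\|f\|_2\|f'\|_2$ give
$$\|p'\|_2+\|xp\|_2\lesssim M^{1/2}\|p\|_2,\qquad \|p\|_\infty+\|\hat p\|_\infty\lesssim M^{1/4}\|p\|_2 . \tag{3}$$
For $q\in X_r$, the blocks $q_M=\sum_{k\in I_M}c_k\phi_{2k}$ satisfy
$$\|q_M\|_2\lesssim M^{1/4-r}\|q\|_{X_r}. \tag{4}$$

### The operator

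Since $(\partial+2x)\phi_i=2\sqrt i\,\phi_{i-1}$, we have
$$q=g'+2xg,\qquad g=\sum_k\frac{c_k}{2\sqrt{2k+1}}\,\phi_{2k+1}.$$
By (3) and (4), the $M$-th block of $g$ has supremum norm $O(M^{-r}\|q\|_{X_r})$. Hence $g$ is odd, continuous and vanishes at infinity, and $\|g\|_\infty\lesssim\|q\|_{X_r}$.

On $\mathcal D=\{y:y',xy\in L^2(\mathbb R)\}$ define
$$\mathfrak h_q[y]=\int\Big(|y'|^2+x^2|y|^2+g\big(2x|y|^2-(|y|^2)'\big)\Big)dx .$$
Then
$$|\mathfrak h_q[y]-\mathfrak h_0[y]|\lesssim\|q\|_{X_r}\|y\|_2\,\mathfrak h_0[y]^{1/2}. \tag{5}$$
So $\mathfrak h_q$ defines a semibounded self-adjoint operator $H_q$ with compact resolvent, and its eigenvalues are continuous in $q\in X_r$. The Dirichlet operator is the odd part of $H_q$.

For $y\in H^1_{\rm loc}$, equation (1) in distributions is equivalent to the system
$$y'=gy+\zeta,\qquad \zeta'=(x^2+2xg-g^2-\lambda)y-g\zeta,$$
whose coefficients are continuous. Thus solutions are $C^1$, are determined by their Cauchy data, and depend continuously on $\lambda$.

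**Lemma 4.** Fix $q\in X_r$ and a bounded set of real $\lambda$. There is $x_0$ such that, for each nonzero real solution $y$, the function $\alpha=y'/y-g$ satisfies one of the following.

* *Decaying case:* $|\alpha+x|\le1$ for all $x\ge x_0$.
* *Growing case:* $|\alpha-x|<1$ at some point $x\ge x_0$. This inequality persists to the right of any such point.

For each $\lambda$, the decaying solution exists and is unique up to a factor.

*Proof.* We have $\alpha'=(x-\alpha)(x+\alpha+2g)-g^2-\lambda$. Choose $x_0\ge8$ such that $|g|\le1/4$ and $g^2+|\lambda|\le x/4$ for $x\ge x_0$. Outside the two strips $|\alpha\mp x|<1$ we have $|x^2-\alpha^2|\ge x$. There $\alpha'$ has the sign of $x^2-\alpha^2$, and
$$|\alpha'|\ge\tfrac14|x^2-\alpha^2|\ge x/4\ge2 .$$
So the upper strip cannot be left, and every trajectory above the closed lower strip enters it. A trajectory below the closed lower strip stays below it and reaches $-\infty$ in finite time. That point is a zero of $y$, after which $\alpha$ returns from $+\infty$. This proves the alternative.

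Two decaying solutions have zero Wronskian. Hence a growing solution $w$ exists. The solution $w\int_x^\infty w^{-2}$ is bounded, so it is decaying. ∎

The eigenfunctions of $H_q$ are therefore the solutions that decay at both ends, and the eigenvalues are simple. By analytic perturbation theory, each $\lambda_n$ is real-analytic on $X_r$. Simplicity and continuity also give the following principle.

**(P)** If $q_t\in X_r$ and $\lambda(t)\in\operatorname{spec}H_{q_t}$ are continuous on an interval, then $\lambda(t)=\lambda_n(q_t)$ with $n$ independent of $t$.

Applying (P) to the even and odd parts of $H_{tq}$ shows that the $n$-th eigenfunction has parity $(-1)^n$.

### The linear term

Put $Q_{nm}=\int q\psi_n\psi_m$, with $Q_{nm}=0$ if an index is negative. Let $Lq=(Q_{nn})_{n\ge0}$. Mehler's formula gives
$$\sum_n\psi_n(x)^2z^n=\frac{e^{-x^2(1-z)/(1+z)}}{\sqrt{\pi(1-z^2)}}=\frac{(2\pi)^{-1/4}}{\sqrt{1-z}}\sum_k\sqrt{E_k}\,\phi_{2k}(x)z^k .$$
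Thus $\sqrt{1-z}\,(Lq)(z)=(2\pi)^{-1/4}\sum_k\sqrt{E_k}\,c_kz^k$, as in [3]. Consequently
$$L:X_r\to\mathcal H_r\ \text{ is an isomorphism for }0<r<1. \tag{6}$$

## 3. The diagonals of the Hermite matrix

For a complex sequence $u$ on $\mathbb Z$, put $\Delta_ju=u(\cdot+j)-u$ and
$$\|u\|_{\mathcal A}=\|u\|_\infty+\sup_{j\ge1}j^{-1/2}\|\Delta_ju\|_{\ell^2(\mathbb Z)} .$$
This norm is submultiplicative and translation invariant, and it defines a unital Banach algebra $\mathcal A$. The indicator of any interval has norm at most $1+\sqrt2$.

**Proposition 5.** Let $0<\rho<r<1/2$. For all complex $q\in X_r$, uniformly in $N$ and $k\ge0$,
$$\big\|\big(1_{I_N}(m)\,Q_{m-k,m}\big)_{m\in\mathbb Z}\big\|_{\mathcal A}\lesssim N^{-\rho}\|q\|_{X_r}.$$

*Proof.* For a Schwartz function $f$, write $[f]_m=\int f\psi_{m-k}\psi_m$ and
$$\|f\|_*^2=\int\frac{|\hat f(\xi)|^2}{|\xi|+N^{-1/2}}\,d\xi .$$
Let $m_0=\max(k,N-1)$. Below, $I$ is any interval of at most $N$ integers contained in $[m_0,\infty)$.

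*Step 1: an $\ell^2$ bound.* We use the classical formula (see, for example, [8, §2])
$$F_n(\xi):=\int e^{i\xi x}\psi_n\psi_{n+k}\,dx=\sqrt{\frac{n!}{(n+k)!}}\Big(\frac{i\xi}{\sqrt2}\Big)^ke^{-\xi^2/4}L_n^{(k)}(\xi^2/2).$$
Orthogonality of the Laguerre polynomials gives $\int F_n\overline{F_{n'}}\,|\xi|\,d\xi=2\delta_{nn'}$. Also $|F_n|\le1$.

Up to a constant, $[f]_m=\int\hat fF_{m-k}\,d\xi$. Apply Bessel's inequality to the part $|\xi|\ge N^{-1/2}$, and Cauchy–Schwarz together with $|I|\le N$ to the rest. This gives
$$\|[f]\|_{\ell^2(I)}\lesssim\|f\|_* . \tag{7}$$

*Step 2: a difference identity.* Put $n=m-k$, $a=\sqrt{2(n+1)}$, $b=\sqrt{2(m+1)}$, and
$$P_\pm=\psi_{n+1}\psi_{m+1}\pm\psi_n\psi_m,\qquad S=\psi_{n+1}\psi_m+\psi_n\psi_{m+1}.$$
The relations $\psi_n'=x\psi_n-a\psi_{n+1}$ and $\psi_{n+1}'=-x\psi_{n+1}+a\psi_n$, with their analogues for $m$, give
$$P_-'=-2xP_++(a+b)S,\qquad S'=-(a+b)P_- .$$
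Hence $(a+b)^2P_-=-P_-''-2(xP_+)'$. Pairing with $f$ yields
$$(a+b)^2\big([f]_{m+1}-[f]_m\big)=[f'']_m-[f'']_{m+1}+2[xf']_m+2[xf']_{m+1}.$$
For $m\ge m_0$ we have $(a+b)^2\ge N$. Telescoping and (7) give
$$\|\Delta_j[f]\|_{\ell^2(I)}\lesssim\frac jN\big(\|f''\|_*+\|xf'\|_*\big). \tag{8}$$

*Step 3: one block.* Let $p\in\operatorname{span}(\phi_i:i\le4M)$ with $\|p\|_2=1$, and put
$$D=N^{-1/2}M^{1/4}\log^{1/2}(2N).$$
Splitting the integral at $|\xi|=1$ and using (3), we get $\|p\|_*\lesssim N^{1/2}D$. We claim that
$$\|\Delta_j[p]\|_{\ell^2(I)}\lesssim j^{1/2}D\qquad(j\ge1). \tag{9}$$
For $j\ge N$ this follows from (7).

For $j<N$, fix a smooth cutoff $\chi$ equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Write $p=p_1+p_2$ with $\hat p_1=\chi(\xi/\theta)\hat p$. Since $\widehat{xp_1'}=-(\xi\hat p_1)'$, we have
$$\|p_2\|_*\lesssim\theta^{-1/2},\qquad \|p_1''\|_*\lesssim\theta^{1/2}\|p'\|_2,\qquad \|xp_1'\|_*\lesssim\theta^{1/2}\|xp\|_2+\|p\|_* .$$
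Apply (7) to $p_2$ and (8) to $p_1$. By (3),
$$\|\Delta_j[p]\|_{\ell^2(I)}\lesssim\theta^{-1/2}+\frac jN\big(\theta^{1/2}M^{1/2}+N^{1/2}D\big).$$
The choice $\theta=N/(j\sqrt M)$ proves (9).

For $m\ge m_0$, let $A_j$ be the mean of $[p]_m,\dots,[p]_{m+j-1}$. By (7), $|A_N|\lesssim D$. By (9) and Cauchy–Schwarz, $|A_{2j}-A_j|\lesssim D$ for $j\le N$. Summing over dyadic $j$ gives $|[p]_m|\lesssim D\log(2N)$.

Cutting $[p]$ off to $I$ adds at most $2j$ boundary terms to $\Delta_j[p]$, each of this size. Therefore
$$\|1_I[p]\|_{\mathcal A}\lesssim D\log(2N).$$

*Step 4: summation.* Take $I=I_N\cap[k,\infty)$. The product $\psi_{m-k}\psi_m$ lies in $\operatorname{span}(\phi_i:i\le2m)$, so the blocks $q_M$ with $M>N$ do not contribute on $I$. By (4), the norm in the proposition is at most a constant times
$$N^{-1/2}\log^{3/2}(2N)\sum_{M\le N}M^{1/2-r}\|q\|_{X_r}\lesssim N^{-\rho}\|q\|_{X_r}.\qquad∎$$

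**Lemma 6.** If $0<r<1$ and $u$ is supported in $I_N$, then
$$\|u\|_{\mathcal H_r}\lesssim N^r\log^{1/2}(2N)\,\|u\|_{\mathcal A}.$$

*Proof.* Let $f=\sqrt{1-z}\,u$. The Fourier series
$$|1-e^{i\theta}|=\frac4\pi\sum_{j\ge1}\frac{|1-e^{ij\theta}|^2}{4j^2-1}$$
and Parseval's identity give
$$\|f\|_{\ell^2}^2\lesssim\sum_jj^{-2}\min(j,N)\|u\|_{\mathcal A}^2\lesssim\log(2N)\|u\|_{\mathcal A}^2 .$$
This handles the indices $n\le4N$. The coefficients of $\sqrt{1-z}$ are $O(\langle n\rangle^{-3/2})$, so $|f_n|\lesssim Nn^{-3/2}\|u\|_\infty$ for $n>4N$. Finally, $\sum_{n>4N}N^2n^{2r-3}\lesssim N^{2r}$. ∎

We record two consequences for $0<\rho<r<1/2$. First, (6) and Proposition 5 with $k=0$ give
$$|h_n|\lesssim\langle n\rangle^{-\rho}\|h\|_{\mathcal H_r}. \tag{10}$$
In particular, $\mathcal S_r$ and $\mathcal S_r^D$ are open.

Second, finite sequences are dense in $\mathcal H_r$. Indeed, $\mathcal H_{r'}$ is dense for $r<r'<1/2$. For $h\in\mathcal H_{r'}$, the series $\sum_N1_{I_N}h$ converges in $\mathcal H_r$ by Proposition 5 and Lemma 6.

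## 4. Nonlinear smoothing

**Proposition 7.** If $0<r<r'<2r<1$, then $\Lambda-L:X_r\to\mathcal H_{r'}$ is real-analytic.

*Proof.* Fix $\rho\in(r'/2,r)$, and let $q$ range over a complex ball $\|q\|_{X_r}<R$. For $a,b\in\mathbb Z$ define
$$u_{ab}(n)=1_{I_N}(n)\,Q_{n+a,n+b}.$$
This vanishes if $a\le-2N$. Where it is nonzero, the larger index $m=n+\max(a,b)$ satisfies $m+1\ge\max(N+a,\langle a-b\rangle)$. Sum Proposition 5 over the dyadic blocks meeting this range, translate, and multiply by $1_{I_N}$. We obtain
$$\|u_{ab}\|_{\mathcal A}\lesssim R\,\max(N+a,\langle a-b\rangle)^{-\rho}.$$
Use the first entry of the maximum for $a\ge-N/2$, and the second for $-2N<a<-N/2$. This gives
$$\sup_b\sum_a\frac{\|u_{ab}\|_{\mathcal A}}{\langle a\rangle}\le\eta_N:=CRN^{-\rho}\log(2N). \tag{11}$$

Let $N$ be so large that $\eta_N\le1/4$. For $v=(v_a)_{a\ne0}\in\ell^1(\mathbb Z\setminus\{0\};\mathcal A)$, put $v_0=1$ and
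$$h(v)=\sum_bu_{0b}v_b,\qquad \Gamma(v)_a=\frac1{2a}\Big(h(v)v_a-\sum_bu_{ab}v_b\Big)\quad(a\ne0).$$
By (11), on the closed unit ball both $\|\Gamma(v)\|$ and the Lipschitz constant of $\Gamma$ are at most $3\eta_N$. So $\Gamma$ has a fixed point $v$ with $\|v\|\le3\eta_N$. It is holomorphic in $q$, being a uniform limit of iterates. The sequence $h=h(v)$ is supported in $I_N$, and
$$\|h-1_{I_N}Lq\|_{\mathcal A}=\Big\|\sum_{b\ne0}u_{0b}v_b\Big\|_{\mathcal A}\le3\eta_N^2. \tag{12}$$

Now let $q$ be real and $n\in I_N$. For every $a$, including $a=0$,
$$(2a-h(n))v_a(n)+\sum_bQ_{n+a,n+b}v_b(n)=0 .$$
By Proposition 5 the sum is $O(a^{-\rho})$ as $a\to\infty$. Hence $v_a(n)=O(a^{-1-\rho})$, and $y=\sum_{a\ge-n}v_a(n)\psi_{n+a}$ belongs to $\mathcal D$. The displayed equations say that $y$ is an eigenfunction of $H_q$ with eigenvalue $2n+1+h(n)$. Applying (P) along $tq$, $0\le t\le1$, shows that this eigenvalue is $\lambda_n(q)$. Thus $h=1_{I_N}\Lambda(q)$.

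By (12) and Lemma 6, for large $N$ the map $1_{I_N}(\Lambda-L)$ extends holomorphically to the ball, with $\mathcal H_{r'}$-norm $O(N^{r'-2\rho}\log^{5/2}(2N))$. These bounds are summable over dyadic $N$. The finitely many remaining coordinates are real-analytic. ∎

The next lemma will be applied to both $\Lambda$ and $\Phi$.

**Lemma 8.** Let $(Y_r)_{0<r<1}$ be a decreasing family of Hilbert spaces. Let $F,F_1$ be maps on $\bigcup_rX_r$ such that:

1. $F_1:X_r\to Y_r$ is a linear isomorphism for every $r$;
2. $F-F_1:X_r\to Y_{r'}$ is real-analytic whenever $r<r'<2r<1$;
3. $d_qF:X_r\to Y_r$ has dense range for all $r\le1/4$ and $q\in X_r$;
4. $F$ is injective on $X_{3/4}=\mathbf H^1$.

Then for every $r$, the map $F$ is a real-analytic isomorphism of $X_r$ onto an open subset of $Y_r$. Moreover, $F(X_r)=F(X_{1/4})\cap Y_r$ for $r>1/4$.

*Proof.* By the embeddings between the spaces $X_r$, condition 2 holds for all $r<r'<\min(2r,1)$. Hence $F:X_r\to Y_r$ is real-analytic, and $d_qF$ is a compact perturbation of $F_1$. So $d_qF$ is Fredholm of index zero.

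For $r\le1/4$ it is invertible by condition 3. For $r>1/4$ it is a restriction of an injective operator, so it is again invertible. Thus $F$ is a local real-analytic isomorphism.

Suppose $q\in X_{r_0}$ and $F(q)\in Y_r$ with $r>r_0$. The identity $F_1q=F(q)-(F-F_1)(q)$ shows that $q\in X_{\min(r,r')}$ for every $r'<\min(2r_0,1)$. Finitely many repetitions give $q\in X_r$. This proves the last assertion.

Finally, suppose $F(p)=F(q)$ with $p\ne q$ in $X_r$, where $r<3/4$. The images of disjoint neighbourhoods of $p$ and $q$ share a nonempty open set, which meets the dense subspace $Y_{3/4}$. By the preceding paragraph, two different elements of $X_{3/4}$ then have the same image. This contradicts condition 4. ∎

To check condition 3 we use the following observation. If $\|q_t-q\|=O(|t|)$ and $F(q_t)=F(q)+t\mathbf e$, then $d_qF\big((q_t-q)/t\big)\to\mathbf e$ as $t\to0$. We write $\mathbf e_n$ for the $n$-th unit sequence.

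## 5. Proof of Theorem 2

**Lemma 9.** Let $r\le1/4$, $q\in X_r$ and $n\ge0$. Put $\lambda_{-1}=-\infty$. Whenever $\lambda_{n-1}<\lambda_n+t<\lambda_{n+1}$, there is $q_t\in X_r$ with $\Lambda(q_t)=\Lambda(q)+t\mathbf e_n$. Moreover, $\|q_t-q\|_{X_r}=O(|t|)$ as $t\to0$.

*Proof.* Restrict $t$ to a compact interval of admissible values containing $0$. Let $y$ be the $n$-th eigenfunction of $H_q$. Let $w$ be the solution at $\lambda_n+t$ whose parity is opposite to that of $y$, normalized so that $W=yw'-y'w$ satisfies $W(0)=1$. Then $W$ is even, $W'=-tyw$, and $W\in C^2$.

The solution $w$ is not an eigenfunction, so it is growing. By Lemma 4 and compactness in $t$, there is $x_1$ such that $W\ne0$ for $x\ge x_1$ and, uniformly in $t$,
$$y'/y=-x+O(1),\qquad w'/w=x+O(1)\qquad(x\ge x_1). \tag{13}$$

We claim that $W>0$. For $t=0$ we have $W\equiv1$. If the claim failed, then for some $t\ne0$ the function $W$ would be nonnegative on $[0,x_1]$ with an interior zero $x_*$. There $W=W'=0$, which forces $y(x_*)=w(x_*)=0$. Both zeros are simple, so $W'\sim c(x-x_*)^2$ with $c\ne0$. Then $W$ changes sign, a contradiction.

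Put $\gamma=yw/W$ and
$$q_t=q-2(\log W)''=q+2t\gamma'.$$
By (13), at infinity
$$\gamma=\Big(\frac{w'}w-\frac{y'}y\Big)^{-1}=O(1/x),\qquad \gamma'=\gamma\Big(\frac{w'}w+\frac{y'}y\Big)+t\gamma^2=O(1/x).$$
So $q_t-q$ is even, is continuous in $t$ with values in $L^2$, and has norm $O(|t|)$. The same holds in $X_r$, since $r\le1/4$.

Let $f$ be an eigenfunction of $H_q$ with eigenvalue $\lambda_k$, $k\ne n$. Put $P=(yf'-y'f)/(\lambda_n-\lambda_k)$, so that $P'=yf$. Differentiating twice shows that equation (1) with potential $q_t$ has the solutions
$$\frac yW\ \text{ at }\lambda_n+t,\qquad \frac wW\ \text{ at }\lambda_n,\qquad \tilde f=f+t\,\frac wW\,P\ \text{ at }\lambda_k .$$
These are Crum's formulas [6]. The computation is valid in distributions because $y,w,f\in C^1$ and $W,P\in C^2$.

At infinity, $y/W=\gamma/w$ decays. By Lemma 4,
$$\tilde f=f+\frac{t\gamma f}{\lambda_n-\lambda_k}\Big(\frac{f'}f-\frac{y'}y\Big)=f\,\big(1+O(1/x)\big).$$
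Both functions have a parity, so they decay at both ends. Hence $\lambda_n+t$ and all $\lambda_k$ with $k\ne n$ are eigenvalues of $H_{q_t}$. By (P) they keep their indices. ∎

Lemma 9 and the density of finite sequences give condition 3 of Lemma 8 for $F=\Lambda$, $F_1=L$ and $Y_r=\mathcal H_r$. The other conditions are (6), Proposition 7 and the quoted uniqueness theorem. Clearly $\Lambda(X_r)\subset\mathcal S_r$. By the last assertion of Lemma 8, it remains to prove equality for $r\le1/4$.

Let $h^*\in\mathcal S_r$. Since $\Lambda(X_r)$ is open and finite sequences are dense, there is $q$ such that $\Lambda(q)-h^*$ is supported in some $\{0,\dots,K\}$. Use Lemma 9 to move $\lambda_0,\dots,\lambda_K$, in this order, below $1+h_0^*$. Then move $\lambda_K,\dots,\lambda_0$, in this order, to their target values. The resulting potential has data $h^*$. This proves Theorem 2. ∎

## 6. Proof of Theorem 1

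### Linear estimates

For $h\in\mathcal H_r$, put $\mu_n=h_{2n+1}$ and $d_n=h_{2n}-h_{2n+1}$. Write $(\nabla\mu)_n=\mu_{n+1}-\mu_n$ and $\omega_j=\langle j\rangle^{-3/2}\log(2\langle j\rangle)$. With all sums over $k\ge0$, define
$$(\mathsf Ja)_n=\sum_k\omega_{n-k}a_k,\qquad (\mathsf Td)_n=\sum_k\frac{d_k}{2(n-k)+1},$$
$$(\mathsf B\mu)_n=\sum_{k\ne n}\frac{\mu_n-\mu_k}{4(n-k)(2(n-k)+1)}.$$

**Lemma 10.** Let $0<r<1$.

(a) $\mathsf J$ is bounded on $\ell^2_r$.

(b) The map $h\mapsto(\mu,d)$ is an isomorphism $\mathcal H_r\to\mathcal H_r\times\ell^2_r$.

(c) $\nabla$ and $\mathsf B$ are bounded from $\mathcal H_r$ to $\ell^2_r$.

*Proof.* (a) For the terms with $k\ge n/2$, use $\langle n\rangle^r\lesssim\langle k\rangle^r$ and $\omega\in\ell^1$. By Cauchy–Schwarz, the other terms sum to $O(\langle n\rangle^{\varepsilon-\min(1+r,3/2)}\|a\|_{\ell^2_r})$. This lies in $\ell^2_r$ for small $\varepsilon$.

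(b) By (a), multiplication by $\sqrt{1\pm z}$ is bounded on $\ell^2_r$. Put $f=\sqrt{1-z}\,h$ and $u=\sqrt{1-z}\,\mu$. From $h(z)=(1+z)\mu(z^2)+d(z^2)$ we get
$$f(z)=\sqrt{1+z}\,u(z^2)+\sqrt{1-z}\,d(z^2).$$
The inverse formulas are
$$2z\,u(z^2)=\sqrt{1+z}\,f(z)-\sqrt{1-z}\,f(-z),\qquad 2z\,d(z^2)=\sqrt{1+z}\,f(-z)-\sqrt{1-z}\,f(z).$$

(c) For $\nabla$, note that $(1-z)\mu=\sqrt{1-z}\,u$. For $\mathsf B$, write $\mu_n=\sum_iE_{n-i}u_i$, with $E_p=0$ for $p<0$. By (a), it suffices to show that
$$\sum_{j\ne0}j^{-2}|E_p-E_{p-j}|\lesssim\omega_p\qquad(p\in\mathbb Z).$$
For $|j|\le|p|/2$ use $|E_p-E_{p-j}|\lesssim|j|\langle p\rangle^{-3/2}$. For the other $j$ use $|E_p-E_{p-j}|\lesssim\langle p\rangle^{-1/2}+\langle p-j\rangle^{-1/2}$. ∎

**Lemma 11.** For $0<r<1$, the map $\mathsf T:\ell^2_r\to\mathcal N_r$ is an isomorphism, and (2) holds. For $r>1/2$, the coefficient of $(2n+1)^{-1}$ in $\mathsf Td$ is $\sum_kd_k$.

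*Proof.* The discrete Hilbert transforms $\mathsf T$ and $\mathsf T^t$ are bounded on $\ell^2_\gamma$ for $|\gamma|<1/2$. This is the classical power-weight inequality, a special case of [9]. Hence
$$\mathsf R=\tfrac2\pi\operatorname{diag}(E_k)\,\mathsf T^t\operatorname{diag}\big((2n+1)E_n\big)$$
is bounded on $\ell^2_r$ for $0<r<1$.

Both $(\sqrt2\psi_{2k})_k$ and $(\sqrt2\psi_{2n+1})_n$ are orthonormal bases of $L^2(\mathbb R_+)$. Green's identity gives
$$2\int_0^\infty\psi_{2n+1}\psi_{2k}=\frac{\psi_{2n+1}'(0)\,\psi_{2k}(0)}{2(n-k)+1}=(-1)^{n+k}\sqrt{\frac2\pi}\,\frac{\sqrt{(2n+1)E_nE_k}}{2(n-k)+1}.$$
Orthogonality of this matrix says that $\mathsf{RT}=\mathsf{TR}=I$ on $\ell^2_{1/4}$. By density, the same holds on $\ell^2_r$ for $0<r<1/2$. Consequently, for all $0<r<1$, the operator $\mathsf T$ is injective on $\ell^2_r$, and $\ell^2_r\subset\mathsf T\ell^2_r$.

For $k\le n$ we have $(\mathsf T-\mathsf C)_{nk}=2k/\big((2n+1)(2(n-k)+1)\big)$. Considering separately $k<n/2$, $n/2\le k\le2n$ and $k>2n$, we find
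$$\Big|\frac{\langle n\rangle^r}{\langle k\rangle^r}(\mathsf T-\mathsf C)_{nk}-\mathsf T_{nk}\Big|\lesssim\frac1{n+k+1}.$$
By Hilbert's inequality, $\mathsf T-\mathsf C$ is bounded on $\ell^2_r$. Therefore $\mathsf T:\ell^2_r\to\mathcal N_r$ is a bounded bijection, hence an isomorphism.

For $r<1/2$ this gives $\mathcal N_r=\ell^2_r$. For $r>1/2$, Hardy's inequality shows that $(2n+1)^{-1}\sum_{k>n}d_k$ belongs to $\ell^2_r$, which gives the remaining assertions. ∎

### Norming constants in terms of two spectra

Let $q\in X_r$. In the even subspace, put $y_\lambda=(H_q-\lambda)^{-1}\delta\in\mathcal D$, where $\delta$ is the Dirac mass at $0$. The function $G(\lambda)=y_\lambda(0)$ is a meromorphic Herglotz function with poles $\tau_k$.

For real $\lambda$, the restriction of $y_\lambda$ to $x>0$ is the decaying solution with $y_\lambda'(0+)=-1/2$. So the zeros of $G$ are the $\sigma_n$, and
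$$G'(\sigma_n)=\|y_{\sigma_n}\|_{L^2(\mathbb R)}^2=\tfrac12e^{-\nu_n}.$$
Thus the Weyl function $m_q=-1/(2G)$ is Herglotz, with zeros $\tau_k$, poles $\sigma_n$ and residues $-e^{\nu_n}$. For $q=0$ it is
$$m_0(\lambda)=-2\,\Gamma\Big(\frac{3-\lambda}4\Big)\Big/\Gamma\Big(\frac{1-\lambda}4\Big).$$

Below the spectrum, $G(\lambda)=\sup_y|y(0)|^2/(\mathfrak h_q[y]-\lambda\|y\|_2^2)$. Hence (5) implies $m_q/m_0\to1$ as $\lambda\to-\infty$.

**Lemma 12.** Let $h\in\mathcal S_r$ and $\lambda_n=2n+1+h_n$. Let $m$ be a real meromorphic Herglotz function with zeros $\tau_k=\lambda_{2k}$ and poles $\sigma_k=\lambda_{2k+1}$. Suppose $m/m_0\to1$ as $\lambda\to-\infty$. Then
$$m(\lambda)=-2\lim_{K\to\infty}K^{1/2}\prod_{k<K}\frac{\tau_k-\lambda}{\sigma_k-\lambda}.$$

*Proof.* By Krein's theorem [10, Ch. VII], $m$ is a constant multiple of $\prod_k(1-\lambda/\tau_k)/(1-\lambda/\sigma_k)$, after a shift of the origin if necessary. The same applies to $m_0$. By (10), $\sum|h_n|/\langle n\rangle<\infty$. Therefore
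$$\frac m{m_0}=c\prod_n\Big(1+\frac{h_n}{2n+1-\lambda}\Big)^{(-1)^n}.$$
Letting $\lambda\to-\infty$ gives $c=1$. Now insert Euler's limit formula for the Gamma functions in $m_0$. ∎

Take the residue at $\sigma_n$ and divide by its value at $q=0$. Write $j=n-k$ and $\delta_{nk}=\mu_n-\mu_k$. We obtain
$$\kappa_n=\log(1-d_n/2)+\sum_{k\ne n}\log(1-x_{nk}), \tag{14}$$
where
$$1-x_{nk}=\frac{\sigma_n-\tau_k}{4j+2}\Big/\frac{\sigma_n-\sigma_k}{4j},\qquad x_{nk}=\frac{2jd_k+\delta_{nk}}{(4j+\delta_{nk})(2j+1)} .$$

**Lemma 13.** Let $0<\rho<r<1/2$. As a function of $h\in\mathcal S_r$,
$$\kappa=-\tfrac12\mathsf Td-\mathsf B\mu+\mathcal E(h),$$
where $\mathcal E:\mathcal S_r\to\ell^2_{r+\rho}$ is real-analytic.

*Proof.* At a point of $\mathcal S_r$, the gaps $\lambda_{i+1}-\lambda_i$ are bounded above and away from zero. So on a small complex neighbourhood, all quotients $(\lambda_i-\lambda_{i'})/(2(i-i'))$ lie in one compact subset of the right half-plane. There $|4j+\delta_{nk}|\gtrsim|j|$, and the arguments of the logarithms in (14) stay in a compact subset of $\mathbb C\setminus(-\infty,0]$.

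The linear part of $x_{nk}$ is
$$x^0_{nk}=\frac{d_k}{2(2j+1)}+\frac{\delta_{nk}}{4j(2j+1)},$$
and $x_{nk}-x_{nk}^0=-x_{nk}^0\delta_{nk}/(4j+\delta_{nk})$. Hence
$$|\log(1-x_{nk})+x_{nk}^0|\lesssim\big(|d_k|+|\delta_{nk}|\big)\Big(\frac{|d_k|}{j^2}+\frac{|\delta_{nk}|}{|j|^3}\Big).$$
By (10), the first factor is $\lesssim\langle k\rangle^{-\rho}+\langle n\rangle^{-\rho}\lesssim\langle n\rangle^{-\rho}|j|^{1/2}$. In the second factor, bound $|\delta_{nk}|$ by the sum of $|(\nabla\mu)_i|$ over $i$ between $k$ and $n$. The first term of (14) contributes an error $O(|d_n|^2)$. Summing over $k$ gives
$$|\mathcal E_n(h)|\lesssim\langle n\rangle^{-\rho}\,\big(\mathsf J(|d|+|\nabla\mu|)\big)_n .$$
By Lemma 10, $\mathcal E$ is bounded in $\ell^2_{r+\rho}$ on the neighbourhood. Each coordinate is a uniformly convergent series of holomorphic functions. Hence $\mathcal E$ is holomorphic. ∎

**Lemma 14.** Let $r\le1/4$, $q\in X_r$, $n\ge0$ and $t\in\mathbb R$. There is $q_t\in X_r$ with $\Phi(q_t)=\Phi(q)+t(0,\mathbf e_n)$. Moreover, $\|q_t-q\|_{X_r}=O(|t|)$ as $t\to0$.

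*Proof.* Let $t$ range over a bounded set, and put
$$\tilde m(\lambda)=m_q(\lambda)+\frac{e^{\nu_n}(e^t-1)}{\sigma_n-\lambda}.$$
This is a Herglotz function with the same poles as $m_q$, and $\tilde m/m_0\to1$ at $-\infty$. It has exactly one zero $\tilde\tau_k$ in each interval $(\sigma_{k-1},\sigma_k)$, where $\sigma_{-1}=-\infty$.

By Lemmas 10, 11 and 13, the sequence $\kappa$ is bounded, so $e^{\nu_k}\asymp\langle k\rangle^{1/2}$. The Herglotz representation then gives $\tilde m'\gtrsim\langle k\rangle^{1/2}$ on $(\sigma_{k-1},\sigma_k)$ for $k\ge1$. Since $|\tilde m(\tau_k)|\lesssim|t|/\langle k\rangle$, we get
$$|\tilde\tau_k-\tau_k|\lesssim|t|\langle k\rangle^{-3/2}.$$
For $k=0$ this follows from the implicit function theorem.

By Lemma 10(b), the sequences $(\tilde\tau_k)$, $(\sigma_k)$ define a point of $\mathcal S_r$ at distance $O(|t|)$ from $\Lambda(q)$. Let $q_t$ be its preimage under Theorem 2. Then $\|q_t-q\|=O(|t|)$ as $t\to0$. Lemma 12 gives $m_{q_t}=\tilde m$, and comparing residues finishes the proof. ∎

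### Conclusion of the proof

Let $Y_r=\mathcal H_r\times\mathcal N_r$ and $\Psi h=(\mu,-\frac12\mathsf Td-\mathsf B\mu)$. By Lemmas 10 and 11, $\Psi:\mathcal H_r\to Y_r$ is an isomorphism. Moreover,
$$\Phi-\Psi L=\Psi(\Lambda-L)+(0,\mathcal E\circ\Lambda).$$
By Proposition 7 and Lemma 13, conditions 1 and 2 of Lemma 8 hold for $F=\Phi$ and $F_1=\Psi L$. Condition 4 is the quoted uniqueness theorem.

Let $r\le1/4$, so that $\mathcal N_r=\ell^2_r$. By Lemma 14, the closure of the range of $d_q\Phi$ contains $\{0\}\times\ell^2_r$. The first component of $d_q\Phi$ is onto $\mathcal H_r$ by Theorem 2 and Lemma 10(b). So condition 3 holds, and it remains to prove surjectivity for $r\le1/4$.

Take $(\mu^*,\kappa^*)\in\mathcal S^D_r\times\ell^2_r$. Since $\mu_n^*\to0$, there is a finitely supported $d$ such that $(\mu^*,d)$ corresponds to a point of $\mathcal S_r$. By Theorem 2, the set
$$\{\kappa:(\mu^*,\kappa)\in\Phi(X_r)\}$$
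is nonempty. It is open in $\ell^2_r$, and by Lemma 14 it is invariant under adding finite sequences. Hence it is all of $\ell^2_r$. This proves the isomorphism.

For $r>1/2$, Lemmas 10, 11 and 13 show that the coefficient of $(2n+1)^{-1}$ in $\kappa$ is $-\frac12\sum_kd_k$. On $\mathbf H^1$ this equals $-q(0)/4$ by the trace formula. Both expressions are continuous on $\mathbf H^s$ for $s>1/2$, so they agree there by density. ∎

## 7. Proof of Theorem 3

Throughout this section $q\in L^2(\mathbb R_+)$.

**Lemma 15.** Consider nonzero real solutions of the differential equation $T_ly=\lambda y$, with $\lambda\in\mathbb R$.

(a) Near infinity, $y'/y=\pm x+\beta$ with $\beta\in H^1$.

(b) Let $l\ge0$. Up to a factor, exactly one solution, called *regular*, has $y'/y=(l+1)/x+\beta$ with $\beta\in H^1$ near $0$. All others have $y'/y=-l/x+\beta$ with $\beta\in H^1$ near $0$.

*Proof.* (a) The term $l(l+1)/x^2$ is square integrable near infinity. So Lemma 4 gives the representation with $\beta$ bounded. The Riccati equation reads
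$$\beta'\pm2x\beta+\beta^2=c+F,$$
with $c$ constant and $F\in L^2$. Then $\beta_1=\beta\mp c/(2x)$ is bounded and satisfies $\beta_1'+(\pm2x+\beta)\beta_1=F_1$ with $F_1\in L^2$.

Integrate forward from a large $x_0$ for the upper sign, and backward from infinity for the lower sign. In both cases
$$|\beta_1(x)|\lesssim e^{-x^2/2}+\int_{x_0}^\infty e^{-x|x-t|/2}|F_1(t)|\,dt .$$
The Hardy–Littlewood maximal theorem gives $x\beta_1\in L^2$. The equation then gives $\beta_1'\in L^2$.

(b) For $a\in\{l+1,-l\}$, the substitution $y'/y=a/x+\beta$ gives $\beta'+2a\beta/x+\beta^2=F$, where $F=x^2+q-\lambda$. Consider
$$\beta(x)=\int_{x_*}^x(t/x)^{2a}\big(F(t)-\beta(t)^2\big)\,dt,$$
with $x_*=0$ for $a=l+1$ and $x_*=\varepsilon$ for $a=-l$. The kernel is at most $1$. For small $\varepsilon$, the right side is therefore a contraction of the unit ball of $L^\infty(0,\varepsilon)$.

If $a\ne0$, Hardy's inequalities give $\beta/x\in L^2$. In all cases $\beta'\in L^2$. We obtain solutions $\varphi\sim x^{l+1}$ and $\chi\sim x^{-l}$ of the required form. Every nonregular solution is a multiple of $\chi\,(1+c\varphi/\chi)$. It has the required form because $(\varphi/\chi)'=(2l+1)\chi^{-2}\in H^1$ near $0$. ∎

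For $l=-1$, call a solution regular if $y'(0)=by(0)$. Then $y'/y\in H^1$ near $0$. For every $l\ge-1$, the eigenfunctions of $T_l$ are exactly the regular decaying solutions.

**Removing the ground state.** Let $y>0$ be the ground state of $T_l$, normalized by $y\sim x^{l+1}$ at $0$. By Lemma 15,
$$a:=y'/y=(l+1)/x-x+\beta,\qquad \beta\in H^1(\mathbb R_+).$$
Put $D=\partial-a$ and $D^*=-\partial-a$. As differential expressions,
$$D^*D+\sigma_0=T_l(q),\qquad DD^*+\sigma_0=\tilde T:=T_{l+1}(\tilde q)+2,\qquad \tilde q=q-2\beta'\in L^2 .$$

Let $f\sim x^{l+1}$ be the regular solution for $T_l$ at $\lambda\ne\sigma_0$. Then
$$Df=\frac{\sigma_0-\lambda}{y}\int_0^xyf\sim\frac{\sigma_0-\lambda}{2l+3}\,x^{l+2}$$
is a regular solution for $\tilde T$. Since $D^*Df=(\lambda-\sigma_0)f$, it decays exactly when $f$ does. In that case $\|Df\|_2^2=(\lambda-\sigma_0)\|f\|_2^2$.

At $\lambda=\sigma_0$, the regular solution for $\tilde T$ is $y^{-1}\int_0^xy^2$, which grows. So $\tilde T$ has eigenvalues $\sigma_1,\sigma_2,\dots$, and
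$$e^{\tilde\nu_n}=(2l+3)^{-2}(\sigma_{n+1}-\sigma_0)\,e^{\nu_{n+1}}.$$
In the unperturbed case $y=x^{l+1}e^{-x^2/2}$, $\tilde q=0$ and $\sigma_n=4n+2l+3$. Hence the data of $T_{l+1}(\tilde q)$ are
$$\tilde\mu_n=\mu_{n+1},\qquad \tilde\kappa_n=\kappa_{n+1}+\log\Big(1+\frac{\mu_{n+1}-\mu_0}{4(n+1)}\Big). \tag{15}$$

**Inverting this step.** We claim that the map sending $q$, or $(q,b)$ if $l=-1$, to $(\tilde q,\sigma_0,\nu_0)$ is a bijection onto
$$\{(\tilde q,\sigma_0,\nu_0)\in L^2(\mathbb R_+)\times\mathbb R^2:\ \sigma_0<\inf\operatorname{spec}\tilde T\}. \tag{16}$$

Fix such a triple. Let $\varphi\sim x^{l+2}$ be the regular solution for $\tilde T$ at $\sigma_0$. Let $\chi$ be the decaying solution. It is not regular, so we may normalize it by $\chi\sim x^{-l-1}$ at $0$. Neither solution has a zero in $(0,\infty)$: cutting it off there would give a test function with Rayleigh quotient $\sigma_0$.

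For any preimage, $1/y$ is a positive growing solution for $\tilde T$ at $\sigma_0$, with $1/y\sim x^{-l-1}$. Hence $1/y=\chi+c\varphi$ with $c>0$.

Conversely, let $c>0$ and $y=(\chi+c\varphi)^{-1}$. By Lemma 15, $y'/y=(l+1)/x-x+\beta$ with $\beta\in H^1(\mathbb R_+)$. Put $q=\tilde q+2\beta'$, and $b=\beta(0)$ if $l=-1$. Then $y$ is a positive eigenfunction of $T_l(q)$ with eigenvalue $\sigma_0$, so it is the ground state.

Finally, $(\varphi y)'=(2l+3)y^2$, and $\varphi y$ increases from $0$ to $1/c$. So $e^{\nu_0}=\|y\|_2^{-2}=(2l+3)c$, and exactly one $c$ gives the prescribed $\nu_0$. This proves the claim.

**Induction.** Let $\Omega=\mathcal S^D_{1/4}\times\ell^2_{1/4}$. Since $\mu(z)=\mu_0+z\tilde\mu(z)$, we have $\mu\in\mathcal H_{1/4}$ if and only if $\tilde\mu\in\mathcal H_{1/4}$. In that case the logarithm in (15) is $O(1/n)$, so it belongs to $\ell^2_{1/4}$. Thus (15) identifies $\Omega$ with
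$$\{(\tilde\mu,\tilde\kappa,\mu_0,\kappa_0)\in\Omega\times\mathbb R^2:\ \mu_0<4+\tilde\mu_0\}.$$
The inequality here is the one in (16). Therefore Theorem 3 holds for $l$ if and only if it holds for $l+1$. For $l=0$ it is the case $s=0$ of Theorem 1. ∎

## References

1. J. Adduci, B. Mityagin, *Eigensystem of an $L^2$-perturbed harmonic oscillator is an unconditional basis*, arXiv:0912.2722.
2. S. Albeverio, R. Hryniv, Ya. Mykytyuk, *Inverse spectral problems for Bessel operators*, J. Differential Equations 241 (2007), 130–159.
3. D. Chelkak, P. Kargaev, E. Korotyaev, *Inverse problem for harmonic oscillator perturbed by potential, characterization*, Comm. Math. Phys. 249 (2004), 133–196.
4. D. Chelkak, E. Korotyaev, *The inverse problem for perturbed harmonic oscillator on the half-line*, arXiv:math-ph/0508056.
5. D. Chelkak, E. Korotyaev, *The inverse problem for perturbed harmonic oscillator on the half-line with a Dirichlet boundary condition*, Ann. Henri Poincaré 8 (2007), 1115–1150; arXiv:math/0607813.
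6. M. M. Crum, *Associated Sturm–Liouville systems*, Quart. J. Math. Oxford (2) 6 (1955), 121–127.
7. J. Eckhardt, G. Teschl, *Uniqueness results for one-dimensional Schrödinger operators with purely discrete spectra*, Trans. Amer. Math. Soc. 365 (2013), 3923–3942.
8. D. M. Elton, *Asymptotics for the eigenvalues of the harmonic oscillator with a quasi-periodic perturbation*, arXiv:math/0312110.
9. R. Hunt, B. Muckenhoupt, R. Wheeden, *Weighted norm inequalities for the conjugate function and Hilbert transform*, Trans. Amer. Math. Soc. 176 (1973), 227–251.
10. B. Ya. Levin, *Distribution of Zeros of Entire Functions*, American Mathematical Society, 1980.
11. B. Mityagin, P. Siegl, *Root system of singular perturbations of the harmonic oscillator type operators*, arXiv:1307.6245.
12. J. Pöschel, E. Trubowitz, *Inverse Spectral Theory*, Academic Press, 1987.
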